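\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\DC}{{\rm D}}
\newcommand{\RD}{{\mathscr D}}
\newcommand{\RO}{{\mathscr O}}
\newcommand{\CU}{{\mathscr U}}
\newcommand{\CV}{{\mathscr V}}
\newcommand{\CG}{{\mathscr G}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\tD}[1]{{}^{\ft}\DC^{#1}}
\newcommand{\ttau}[1]{{}^{\ft}\tau^{#1}}
\newcommand{\coh}{{\rm coh}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\rb}{{\rm b}}
\newcommand{\Ltens}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
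\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[t-structures on coherent D-modules]
{t-structures on the derived category of coherent D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to an error independent of the dimension, the
$t$-structures on the derived category of coherent $\RD$-modules that are
compatible with restriction to open subsets. Each of them determines a
perverse $t$-structure on coherent $\RO$-modules, and is close to a
$t$-structure defined by the codimension of characteristic varieties.
We also determine exactly which such $t$-structures on holonomic
$\RD$-modules extend to coherent ones.
\end{abstract}

\maketitle

\section{introduction}

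Let $X$ be an irreducible smooth quasi-projective complex variety of
dimension $n\ge1$. For a point $x$ of the scheme $X$, write $\codim x$ for
the codimension of its closure. Kashiwara \cite{K} attached $t$-structures
on quasi-coherent $\RO$-modules and $\RD$-modules to any bounded function
$p\colon X\to\Z$ that does not decrease under specialization. He showed
that the first one restricts to $\DC^\rb_\coh(\RO_X)$ precisely when
\begin{equation}\label{eq:cousin}
0\le p(x)-p(y)\le \codim x-\codim y\quad\text{for $x\in\overline{\{y\}}$.}
\end{equation}
For $p=\codim$, the second one restricts to holonomic complexes, and on
regular ones it corresponds to the standard $t$-structure on constructible
sheaves. For $n\ge2$ it does not restrict to $\DC^\rb_\coh(\RD_X)$
(\cite[Example 6.1]{K}).

This leaves open which $t$-structures $\DC^\rb_\coh(\RD_X)$ does have.
We study the question for \emph{local} $t$-structures, that is, systems of
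$t$-structures on the categories $\DC^\rb_\coh(\RD_U)$, for $U\subset X$
open, such that the restriction functors are exact. They are not assumed to
be defined by supports, or by conditions on cohomology modules.

Call $q\colon\{0,\dots,n\}\to\Z$ a \emph{perversity} if
$q(c)-q(c-1)\in\{0,1\}$ for all $c\ge1$. Up to a constant there are $2^n$
of them. For a coherent $\RD$-module $S$, let $\codim S$ be the codimension
of its characteristic variety $\Ch(S)$ in the cotangent bundle. Each
perversity gives a local $t$-structure with
\[
{}^q\DC^{\le0}=\{M\,;\,k\le q(\codim H^k(M))\text{ whenever }H^k(M)\ne0\}.
\]

\begin{theorem}\label{th:A}
\begin{enumerate}
\item[(i)] For each non-trivial local $t$-structure $\ft$ there is a unique
function $p$ satisfying \eqref{eq:cousin} such that the functors
\[
\RD_U\otimes_{\RO_U}-\colon \DC^\rb_\coh(\RO_U)\to\DC^\rb_\coh(\RD_U)
\]
are exact for the $t$-structures given by $p$ and $\ft$.
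\item[(ii)] Every function satisfying \eqref{eq:cousin} arises in this way.
\item[(iii)] Let $q_-(c)$ and $q_+(c)$ be the minimum and the maximum of
$p$ on points of codimension $c$. These are perversities with
$q_+\le q_-+1$, and
\[
{}^{q_-}\DC^{\le-1}\subset\tD{\le0}\subset{}^{q_+}\DC^{\le1}.
\]
\end{enumerate}
\end{theorem}

Thus every non-trivial local $t$-structure is bounded, and satisfies
${}^q\DC^{\le-1}\subset\tD{\le0}\subset{}^q\DC^{\le2}$ for some perversity
$q$, whatever the dimension of $X$. This is a classification up to bounded
error, not a list. The margins in (iii) cannot be removed, because
$\RD$-modules have many torsion pairs (Example \ref{ex:sharp}).

On holonomic complexes the answer is exact.

\begin{theorem}\label{th:B}
A non-trivial local $t$-structure $\fu$ on holonomic complexes extends to a
local $t$-structure on coherent complexes if and only if
\begin{equation}\label{eq:tilt}
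\DC^{\le k}_\hol\subset{}^\fu\DC^{\le0}_\hol\subset\DC^{\le k+1}_\hol
\quad\text{for some $k\in\Z$.}
\end{equation}
For $X=\Aff^n$, the same holds with the word ``local'' deleted.
\end{theorem}

The necessity of \eqref{eq:tilt} holds also for regular holonomic
complexes. In the language of the Riemann--Hilbert correspondence, it says
that only the middle perversity of \cite{BBD}, up to a shift and one tilt,
can be extended to all coherent $\RD$-modules. In particular, for $n\ge2$
no local $t$-structure at all extends Kashiwara's.

For $\RO$-modules, the sufficiency of \eqref{eq:cousin} is also due to
Deligne and Bezrukavnikov \cite{Bez}. Following work of Stanley \cite{St},
Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} showed that on an affine
variety there are no other non-trivial $t$-structures; see \cite{Ta, CLMP}
for more general schemes. These proofs use the linearity of the category
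over the ring of functions, which $\RD$-modules lack. Non-commutative
$t$-structures defined by the dimension of modules were studied by
Yekutieli and Zhang \cite{YZ}, and the ${}^q\DC$ are of that kind. What is
new here is the analysis of an arbitrary local $t$-structure.

In \S\ref{sec:local} we collect facts on $\RD$-modules and prove a lemma on
one-parameter families. The three parts of Theorem \ref{th:A} are proved in
\S\ref{sec:p}, \S\ref{sec:ex} and \S\ref{sec:ch}. Theorem \ref{th:B} is
proved in \S\ref{sec:hol}, using a family that joins any two holonomic
modules. The last section constructs that family.

\section{Local t-structures}\label{sec:local}

Set $\DC(U)=\DC^\rb_\coh(\RD_U)$. The symbols $\DC^{\le k}$,
$\tau^{\le k}$ and $H^k$ refer to the standard $t$-structure. The
truncation functors $\ttau{\le k}$, $\ttau{\ge k}$ of a local $t$-structure
commute with restriction. Hence they do not enlarge supports, and
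membership in $\tD{\le0}$ or $\tD{\ge0}$ can be tested on an open covering.
A $t$-structure is \emph{trivial} if one of its halves is zero.

Let $M^*={\rm R}\mathscr{H}om_{\RD}(M,\RD)\otimes\omega^{-1}$ be the dual,
without shift. The dual $t$-structure $\ft^*$ is given by
${}^{\ft^*}\DC^{\le0}=(\tD{\ge0})^*$. Let $\DC_c\subset\DC(U)$ consist of
the complexes whose cohomologies have codimension $\ge c$, with
$\codim0=\infty$. Then $\DC_{n+1}=0$. A coherent module is \emph{pure} of
codimension $c$ if all its non-zero submodules have codimension $c$.

We use Kashiwara's equivalence for closed embeddings and the following
standard results (\cite{K1}, \cite[Appendix IV]{Bj}, \cite{HTT}).

\begin{enumerate}
\item[(a)] $H^i(S^*)$ vanishes for $i<\codim S$, has codimension $\ge i$,
and its characteristic variety lies in $\Ch(S)$. So $\DC_c^*=\DC_c$.

\item[(b)] The largest submodule of codimension $>c$ commutes with
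restriction to open subsets. If $\codim S\ge c$, the quotient of $S$ by it,
called the pure quotient, and the module $S^\vee:=H^c(S^*)$ are pure of
codimension $c$. The characteristic variety of a pure module is
equidimensional. For $M\in\DC_c$ one has $H^{c-i}(M^*)^\vee\sim H^i(M)$,
where $\sim$ means isomorphic modulo modules of codimension $>c$.

\item[(c)] For a closed subset $Z$, each coherent submodule of
$\mathscr H^i_Z(S)$ has codimension $\ge\codim S$.

\item[(d)] If $\Ch(S)\cap\Ch(E)$ lies in the zero section, then
$S\Ltens_\RO E$ is a coherent module with characteristic variety
$\Ch(S)+\Ch(E)$.
\end{enumerate}

Statement (c) is Bernstein's estimate \cite{Be}. It reduces to the case of
$S[1/f]$ on an affine space. There, if $F$ is a good filtration for the
Bernstein filtration, the spaces $f^{-k}F_{k(\deg f+1)}S$ grow with at most
the same exponent as $F_kS$.

\begin{lemma}\label{lem:sim}
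Let $F$ have codimension $\ge c$, let $F'$ be pure of codimension $c$, and
assume $F\sim F'$. If $\Gamma_Z(F)=0$, then $\Gamma_Z(F')=0$.
\end{lemma}

\begin{proof}
By (c), $\Gamma_Z$ preserves the class of morphisms whose kernel and
cokernel have codimension $>c$. So $\Gamma_Z(F')$ has codimension $>c$, and
it vanishes by purity.
\end{proof}

A \emph{family} is an object $G\in\DC(U)$ with endomorphisms $s$,
$\partial$ such that $[\partial,s]=1$. If $G$ is a module, then
\begin{equation}\label{eq:inj}
\text{$s-a$ is injective on $G$ for every $a\in\C$.}
\end{equation}
Indeed, if $u\ne0$ is killed by $s-a$, then $\partial^mu$ is killed by
$(s-a)^{m+1}$ but not by $(s-a)^m$, which contradicts the Noetherian
property. Hence for any family $G$, the cone $G_0$ of $s$ satisfies
$H^j(G_0)=H^j(G)/sH^j(G)$.

The next lemma is in the spirit of the openness theorem of Abramovich and
Polishchuk \cite{AP}. The operator $\partial$ takes the place of
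properness.

\begin{lemma}\label{lem:fam}
Let $\ft$ be any $t$-structure on $\DC(U)$ and $G$ a family. Let $I$ be the
image of $H^j(G)\to H^j(\ttau{\ge2}G)$. This map commutes with $s$ and
$\partial$, and for any morphism $M\to G_0$ with $M\in\tD{\le0}$ the
composition
\[
H^j(M)\to H^j(G)/sH^j(G)\to I/sI
\]
vanishes.
\end{lemma}

\begin{proof}
By functoriality $B=\ttau{\ge2}G$ is a family, and $G\to B$ commutes with
$s$ and $\partial$. Complete it to a morphism of cones $G_0\to B_0$. Since
$B_0\in\tD{\ge1}$, the morphism $M\to B_0$ is zero. Finally
$I/sI\to H^j(B)/sH^j(B)$ is injective, by \eqref{eq:inj} for $H^j(B)/I$.
\end{proof}

\section{The supporting function of a t-structure}\label{sec:p}

\begin{lemma}\label{lem:affine}
Let $\Gamma$ be an irreducible smooth affine variety, and $\ft$ any
$t$-structure on $\DC^\rb_\coh(\RD_\Gamma)$. For each $k$, the object
$\RD_\Gamma[-k]$ belongs to $\tD{\le0}$ or to $\tD{\ge1}$.
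\end{lemma}

\begin{proof}
We work with modules over the simple Noetherian domain $A=\RD(\Gamma)$.
Let $Q$ be its skew field of fractions.

Let $N\ne0$ be an $A$-bimodule with generators $e_1,\dots,e_r$ as a left
module. We claim that $Q\otimes_AN\ne0$. Since $A$ is simple, the map
$a\mapsto(e_ia)_i$ is injective. Let $W\ni1$ be a finite-dimensional
generating subspace of $A$. For some $b$ one has
$e_iW\subset\sum_lW^be_l$, and hence $e_iW^m\subset\sum_lW^{bm}e_l$ for all
$m$. So the left module $N$ has at least the Gelfand--Kirillov dimension of
$A$, and it cannot be a torsion module.

Suppose that $M'=\ttau{\le0}(A[-k])$ and $M''=\ttau{\ge1}(A[-k])$ are both
non-zero. Their cohomologies are bimodules, by functoriality. So
$Q\otimes M'$ and $Q\otimes M''$ are non-zero. As $Q\otimes A$ has
dimension one, some connecting map
$Q\otimes H^i(M'')\to Q\otimes H^{i+1}(M')$ is non-zero. Since $M'$ is
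perfect, clearing denominators gives a morphism $M'\to A[-i-1]$ that stays
non-zero over $Q$. There is also a morphism $A[-i]\to M''$ that is
injective on $H^i$. The composition $M'\to M''[-1]$ is then non-zero, which
is impossible.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $X$ be affine. Any non-trivial $t$-structure on $\DC(X)$, local or not,
satisfies $\DC^{\le k}\subset\tD{\le0}\subset(\DC^{\ge-k})^*$ for some $k$.
\end{corollary}

\begin{proof}
By the lemma, some $\RD_X[-k]$ lies in the heart. Hence
$\tD{\ge0}\subset\DC^{\ge k}$ and $(\tD{\le0})^*\subset\DC^{\ge-k}$.
\end{proof}

Now let $\ft$ be local. For a closed subvariety $Y$, set
$P_Y=\RD\otimes_\RO\RO_Y$. An affine open neighborhood $U$ of a point $x$
is \emph{adapted} to $x$ if $\Gamma=\overline{\{x\}}\cap U$ is smooth and
$\omega_U$, $\omega_\Gamma$ are trivial. Then $P_\Gamma$ is the direct
image of $\RD_\Gamma$, and $P_\Gamma^*\simeq P_\Gamma[-\codim x]$.

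The $t$-structure $\ft$ restricts to complexes supported on $\Gamma$. By
Lemma \ref{lem:affine} there is therefore $p(x)\in\Z\cup\{\pm\infty\}$ such
that
\[
P_\Gamma[-k]\in\tD{\le0}\ \text{ for $k\le p(x)$},\qquad
P_\Gamma[-k]\in\tD{\ge1}\ \text{ for $k>p(x)$}.
\]
It does not depend on $U$. We call $p$ the \emph{supporting function} of
$\ft$. The supporting function of $\ft^*$ is $p^*=\codim-p$.

\begin{prop}
If $\ft$ is non-trivial, then $p$ is finite and satisfies
\eqref{eq:cousin}.
\end{prop}

\begin{proof}
Let $x$ have codimension one in $Y=\overline{\{y\}}$, and let $k\le p(x)$
be an integer. Take $U$ adapted to $x$ and $s\in\RO(U)$ such that
$\RO_Y/s\RO_Y$ is a non-zero iterated extension of copies of $\RO_\Gamma$.
Then $s$ acts on $G=P_Y[-k]$ through $\RO_Y$, and its cone lies in
$\tD{\le0}$. So $s$ acts bijectively on $\Hom(G,B')$ for every
$B'\in\tD{\ge2}$, and it induces an automorphism of $B=\ttau{\ge2}G$.

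Suppose $p(y)\le k-2$. Then $P_Y\to H^k(B)$ is injective near $y$. It is
injective on $U$, because $P_Y$ is filtered by locally free
$\RO_Y$-modules. The submodules $s^{-m}P_Y$ of $H^k(B)$ then increase
strictly with $m$, which is absurd.

This proves $p(x)\le p(y)+1$. The same inequality for $\ft^*$ reads
$p(y)\le p(x)$. If $p$ were infinite at the generic point of $X$, one half
of $\ft$ would locally contain all shifts of $\RD$, and $\ft$ would be
trivial. The assertion follows.
\end{proof}

Recall that ${}^p\DC^{\le0}_\coh(\RO_U)$ consists of the $F$ such that
$p\ge k$ on $\Supp H^k(F)$ for all $k$, and that
${}^p\DC^{\ge0}_\coh(\RO_U)$ is the dual of
${}^{p^*}\DC^{\le0}_\coh(\RO_U)$ (\cite[Theorem 5.9]{K}).

\begin{proof}[Proof of Theorem \ref{th:A} (i)]
The functor $\RD\otimes_\RO-$ commutes with duality up to a twist by
$\omega$. So for exactness it suffices to show, for affine $U$, that
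$G=P_Y[-k]$ lies in $\tD{\le0}$ whenever $Y=\overline{\{y\}}$ and
$k\le p(y)$. We use Noetherian induction on $Y$.

The complex $B=\ttau{\ge1}G$ vanishes near $y$. Choose $s\in\RO(U)$
vanishing on $\Supp B$ but not at $y$. The cone of $s$ on $G$ lies in
$\tD{\le0}$, by induction and \eqref{eq:cousin}. So $s$ acts injectively on
\[
\Hom_\RD(G,B)=\Hom_\RO(\RO_Y[-k],B).
\]
Each element of this module is killed by a power of $s$. Hence the module
vanishes, and $B=0$.

Uniqueness holds because, on an adapted open set, $\RO_\Gamma[-p(x)]$ lies
in the heart of the $t$-structure given by $p$.
\end{proof}

\section{t-structures with a given supporting function}\label{sec:ex}

Let $p\colon X\to\Z$ satisfy \eqref{eq:cousin}. Note that $p$ is bounded.

\begin{lemma}\label{lem:m}
There is a perversity $m$ such that $m(0)$ is the generic value of $p$, and
$m(c-1)\le p(x)\le m(c-1)+1$ whenever $\codim x=c\ge1$.
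\end{lemma}

\begin{proof}
By Bertini's theorem, finitely many points of codimension $c\ge1$ lie in
the closure of a single point of codimension $c-1$. Start with a closed
point $x_n$. Choose $x_{c-1}$ of codimension $c-1$ whose closure contains
$x_c$ and two points at which $p$ attains its minimum and its maximum in
codimension $c$. Set $m(c)=p(x_c)$.
\end{proof}

In particular $q_+\le q_-+1$. That $q_\pm$ are perversities is clear from
\eqref{eq:cousin}.

Fix $m$ as in the lemma. Then $m^*(c)=c-m(c)$ plays the same role for
$p^*$. Call $c$ \emph{flat} if $c=0$ or $m(c)=m(c-1)$. The support of a
module $R$ with $\codim R\le c$ contains a point of codimension $\le c$.
For such an $R$ we conclude:
\begin{align}
&\parbox{330pt}{if $p\ge k$ on $\Supp R$, then $k\le m(c)+1$, and equality
implies that $c\ge1$ and $c$ is flat;}\label{eq:a}\\[4pt]
&\parbox{330pt}{if $p\ge k$ and $p^*\ge k'$ on $\Supp R$, then
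$k+k'\le c$.}\label{eq:b}
\end{align}

Let $\CG$ be the class of complexes $S[-k]$, with $S\ne0$ pure of some
codimension $c$, that satisfy one of the following conditions:
\begin{enumerate}
\item[(1)] $k<m(c)$;
\item[(2)] $k=m(c)$, and $S^\vee$ has no non-zero submodule on whose
support $p^*>m^*(c)$;
\item[(3)] $k=m(c)+1$, and $p\ge k$ on $\Supp S$.
\end{enumerate}
Let $\CU$ be the closure of $\CG\cup\{0\}$ under extensions. Define $\CG'$
and $\CU'$ in the same way from $(p^*,m^*)$, and set $\CV=(\CU')^*[-1]$.

By \eqref{eq:a} and its analogue for $p^*$, case (3) occurs only for flat
$c$, and for flat $c$ the condition on $S^\vee$ in (2) is automatic. Hence
$\CU[1]\subset\CU$. Filtering a coherent module $S$ by pure ones and using
\eqref{eq:a} and \eqref{eq:b}, we see that $S[-k]\in\CU$ in each of the
following cases:
\begin{equation}\label{eq:inU}
\begin{array}{l}
\codim S\ge c\text{ and }k<m(c);\\
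\codim S>c\text{ and }k=m(c);\\
p\ge k\text{ on }\Supp S.
\end{array}
\end{equation}

\begin{theorem}\label{th:ex}
There is a local $t$-structure $\ft$ with $\tD{\le0}=\CU$ and
$\tD{\ge1}=\CV$. Its supporting function is $p$.
\end{theorem}

\begin{proof}
We first show $\Hom(\CU,\CV)=0$. Let $S[-k]\in\CG$ and $S'[-k']\in\CG'$
have codimensions $c$ and $c'$. We must prove the vanishing of
\[
\Hom(S,S'^*[k+k'-1])=\Hom(S',S^*[k+k'-1]).
\]
By symmetry assume $c\le c'$. Then $k\le m(c')+1$ and $k'\le m^*(c')+1$. By
\eqref{eq:a}, equality in the first forces $c'$ to be flat, and equality in
the second forces $c'$ not to be flat. So $k+k'\le c'+1$. As
$S'^*\in\DC^{\ge c'}$, only the case $k+k'=c'+1$ remains, and then the
group is $\Hom(S,S'^\vee)$. The image $R$ of a non-zero element has
codimension $c'$. There are two cases.

If $k=m(c')+1$ and $k'=m^*(c')$, then $p>m(c')$ on $\Supp R$. This
contradicts (2) for $S'$.

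Suppose $k=m(c')$ and $k'=m^*(c')+1$. If $c=c'$, this is the previous case
with the roles exchanged. If $c<c'$, then $m(c)<k$ because $c'$ is not
flat. So both $S$ and $S'$ satisfy (3), and $R$ contradicts \eqref{eq:b}.

\smallskip
Next we construct the truncation triangles by induction on the dimension,
as is done for $\RO$-modules in \cite{Bez}. Write $\mathscr A*\mathscr B$
for the class of middle terms of distinguished triangles with first term in
$\mathscr A$ and third term in $\mathscr B$. This operation is associative.
Since $\DC_{n+1}=0$, it suffices to show
\[
\DC_c\subset\CU*\DC_{c+1}*\CV .
\]
The functor $M\mapsto M^*[-1]$ exchanges this statement with its analogue
for $(p^*,m^*)$. So we may assume that $c$ is flat. Set $k=m(c)$.

Let $M\in\DC_c$, and let $T\subset H^{k+1}(M)$ be the largest submodule on
whose support $p>k$. By \eqref{eq:inU} and the flatness of $c$, both
$\tau^{\le k}M$ and $T[-k-1]$ lie in $\CU$. We may therefore replace $M$ by
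the cone of $T[-k-1]\to\tau^{>k}M$, and assume that $M\in\DC^{\ge k+1}$ and
$T=0$.

Set $N=M^*[-1]$. By (b), $\tau^{>c-k}N\in\DC_{c+1}$, and the pure quotient
$S$ of $H^{c-k}(N)$ satisfies $S^\vee\sim H^{k+1}(M)$. By Lemma
\ref{lem:sim}, $S^\vee$ has no non-zero submodule on whose support $p>k$.
Since $c-k=m^*(c)$, condition (2) and \eqref{eq:inU} for $(p^*,m^*)$ give
$\tau^{\le c-k}N\in\CU'$. Thus $N\in\CU'*\DC_{c+1}$, that is,
$M\in\DC_{c+1}*\CV$.

\smallskip
Conditions (1)--(3) are preserved by restriction to open subsets. For (2),
this is because $\Gamma_Z$ commutes with restriction, and an inequality
$p^*>m^*(c)$ passes from a locally closed set to its closure. So the
$t$-structure is local. Finally, on an adapted open set \eqref{eq:inU}
gives $P_\Gamma[-p(x)]\in\CU$ and $P_\Gamma[-p^*(x)]\in\CU'$. Hence
$P_\Gamma[-p(x)]$ lies in the heart.
\end{proof}

This proves Theorem \ref{th:A} (ii). If $p=q\circ\codim$ for a perversity
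$q$, we can take $m=q$. Then (3) never occurs and the condition in (2) is
automatic, so that $\CU={}^q\DC^{\le0}$. The dual of this $t$-structure is
the one attached to $q^*(c)=c-q(c)$.

\section{t-structures and characteristic varieties}\label{sec:ch}

Let $\ft$ be a non-trivial local $t$-structure with supporting function
$p$. So far we control $\ft$ only on induced modules. To reach an arbitrary
module, we twist it by $e^{sf}$, where $s$ is a parameter and $f$ has a
quadratic singularity. Along the critical locus of $f$, the resulting
family has infinitely many independent maps to an induced module. For
$r=2$, the module $E$ below is, up to a change of coordinates, the one in
\cite[Example 6.1]{K}.

\begin{theorem}\label{th:up}
Let $M\in\tD{\le0}(U)$, and let $H^j(M)$ be non-zero of codimension $c$.
Then $j\le q_+(c)+1$.
\end{theorem}

\begin{proof}
Since $q_+$ is non-decreasing, we may assume $\codim H^i(M)>c$ for $i>j$.
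Set $\overline M=\tau^{\ge j}M$ and $S=H^j(M)$. Let $\overline S$ be the
pure quotient of $S$, and $W_i=\Ch(H^i(M))$ for $i\ge j$.

\smallskip
\emph{Step 1: choice of a point $x$ of codimension $c$.}
Shrink $U$ so that $Z=\Supp\overline S$ is smooth and irreducible, and set
$r=c+\dim Z-n$. By (b), after shrinking again, every fiber of
$\Ch(\overline S)\to Z$ has dimension $n-r$. In particular $r\ge0$. We may
also assume that the fibers of the $W_i$ over points of $Z$ have dimension
$\le n-r$.

So, near a closed point of $Z$, there is a smooth morphism
$y=(y_1,\dots,y_r)\colon U\to\Aff^r$ such that the subbundle $\Lambda$
spanned by the $dy_a$ meets each $W_i$ only in the zero section. Its
restriction to $Z$ is smooth, because $T^*_ZU\subset\Ch(\overline S)$.
After subtracting from $y$ a general point of $y(Z)$, the fiber
$Y=y^{-1}(0)$ meets $Z$ and satisfies $\dim W_i|_Y\le\dim W_i-r$. Therefore
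\begin{equation}\label{eq:dim}
\dim\,(W_i+\Lambda)|_Y\le\dim W_i\quad\text{for $i\ge j$.}
\end{equation}
The intersection $\Gamma=Y\cap Z$ is smooth of codimension $c$. Shrink $U$
so that $\Gamma$ is irreducible and $U$ is adapted to its generic point
$x$. Write $P=P_\Gamma$. We shall prove $j\le p(x)+1$.

\smallskip
\emph{Step 2: a morphism to $P$.}
Let $\mathscr B$ be the $\RD$-module on $\Aff^r$ generated by the delta
function $\delta$ at the origin, and set
$N=\overline M\Ltens_\RO y^*\mathscr B$. We claim that there is a morphism
$\theta\colon N\to P[-j]$ with $H^j(\theta)\ne0$.

By (d), $H^i(N)=H^i(\overline M)\otimes y^*\mathscr B$. So
$N'=\tau^{>j}N$ lies in $\DC_{c+1}$ by \eqref{eq:dim}. The quotient
$\overline S\otimes y^*\mathscr B$ of $H^j(N)$ is supported on $\Gamma$,
and the fibers of its characteristic variety have dimension $(n-r)+r=n$.
Hence it is the direct image of a $\RD_\Gamma$-module of positive rank.
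This gives a non-zero morphism $\theta_0\colon H^j(N)\to P$.

The obstruction to extending $\theta_0$ to $N$ lies in $\Hom(N',P[1-j])$.
As a module over the domain $\End(P)=\RD(\Gamma)^{\rm op}$, this group is a
cohomology module of the inverse image of $N'^*$ on $\Gamma$, up to the
exchange of left and right modules. The direct image of that inverse image
is a shift of ${\rm R}\Gamma_\Gamma(N'^*)$. By (c), its cohomologies
contain no copy of $P$. So $\Hom(N',P[1-j])$ is a torsion module. Thus
$a\circ\theta_0$ extends to $N$ for some non-zero $a\in\End(P)$. Since $a$
is injective, the claim follows.

If $r=0$, then $N=\overline M$. The non-zero morphism $M\to P[-j]$ then
gives $j\le p(x)$. From now on let $r\ge1$.

\smallskip
\emph{Step 3: the family.}
On $\Aff^r$ set
\[
E=\RD\Big/\sum_{a,b}\RD\,(y_a\partial_b-y_b\partial_a),\qquad
f=\sum_ay_a^2,\qquad \Delta=\sum_a\partial_a^2 .
\]
By (d), $G=\overline M\Ltens_\RO y^*E$ is coherent and
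$H^j(G)=S\otimes y^*E$. Let $I$ be the image of
$H^j(G)\to H^j(\ttau{\ge2}G)$. We claim that $I$ is supported on $Y$.

Outside the origin $f$ is smooth, and the $y_a\partial_b-y_b\partial_a$
generate the vector fields tangent to its fibers. So $E\simeq\RO[s]e^{sf}$
there. This is a family, with $\partial$ acting on the coefficient of
$e^{sf}$ as $\partial/\partial s+f$. Hence $G$ is a family on
$U\setminus Y$, with $G_0=\overline M$ and $H^j(G)=S[s]e^{sf}$.

Lemma \ref{lem:fam}, applied to $M\to\overline M$, shows that $I=sI$ on
$U\setminus Y$. The kernel of $S[s]\to I$ is stable under $s$, $\partial$
and $f$, hence under $\partial/\partial s$. So it equals $S_1[s]$ for some
$S_1\subset S$. Then $I=(S/S_1)[s]$, and $I=sI$ forces $I=0$ on
$U\setminus Y$. This proves the claim.

It follows that $\Ch(I)\subset(W_j+\Lambda)|_Y$. By \eqref{eq:dim},
$\codim I\ge c$. In particular $I$ has finite multiplicity along
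$T^*U|_\Gamma=\Ch(P)$.

\smallskip
\emph{Step 4: conclusion.}
The morphisms $e_l\colon E\to\mathscr B$, $1\mapsto\Delta^l\delta$, are
linearly independent. As $\mathscr B$ is simple with
$\End(\mathscr B)=\C$, the morphism
$(e_1,\dots,e_l)\colon E\to\mathscr B^{\oplus l}$ is surjective. Composing
with $\theta$ gives a morphism $G\to P^{\oplus l}[-j]$. Its image on $H^j$
is $R^{\oplus l}$, where $R\ne0$ is the image of $H^j(\theta)$.

If $j\ge p(x)+2$, then $P[-j]\in\tD{\ge2}$, and this morphism factors
through $\ttau{\ge2}G$. So $R^{\oplus l}$ is a quotient of $I$ for every
$l$. But $R\subset P$ has multiplicity one along $T^*U|_\Gamma$. This
contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A} (iii)]
Theorem \ref{th:up} says that $\tD{\le0}\subset{}^{q_+}\DC^{\le1}$. The
maximum of $p^*$ in codimension $c$ is $c-q_-(c)$. So the same theorem for
$\ft^*$ gives $\tD{\ge1}\subset{}^{q_-}\DC^{\ge0}$. Taking left
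orthogonals, we get ${}^{q_-}\DC^{\le-1}\subset\tD{\le0}$.
\end{proof}

\begin{example}\label{ex:sharp}
Consider the holonomic modules that have no non-zero quotient with nowhere
dense support. They form a torsion class among coherent modules. By (b) and
holonomic duality, the torsion submodule commutes with restriction. Tilting
the standard $t$-structure (\cite{HRS}) gives a local $t$-structure with
$p=0$ and $\RO_X[-1]\in\tD{\le0}$. This $t$-structure and its dual show
that neither $1$ nor $-1$ can be replaced by $0$ in Theorem \ref{th:A}
(iii).
\end{example}

\section{t-structures on $\DC^\rb_\hol(\RD_X)$}\label{sec:hol}

Two holonomic modules can be compared directly, without passing through an
induced module. Let $A_n$ be the Weyl algebra of $\Aff^n$, and
$A_{n+1}=A_n\langle s,\partial\rangle$ that of $\Aff^n\times\Aff^1$. The
next lemma is proved in \S\ref{sec:proof}.

\begin{lemma}\label{lem:join}
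Let $T$ and $T'$ be non-zero holonomic $A_n$-modules. There is an
$A_{n+1}$-module $L$ with the following properties.
\begin{enumerate}
\item[(i)] $L/sL\simeq T^{\oplus a}$ and $L/(s-1)L\simeq T'^{\oplus b}$
with $a,b\ge1$.
\item[(ii)] $L'\ne(s-1)L'$ for every non-zero $A_{n+1}$-submodule $L'$.
\item[(iii)] $L$ is $\RO$-coherent on $\Aff^n\times C$ for a non-empty open
subset $C\subset\Aff^1$.
\item[(iv)] $L$ is finitely generated over $A_n$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:hol}
Let $\ft$ be a local $t$-structure on $X$, or any $t$-structure on $\DC(X)$
with $X=\Aff^n$. Let $M\in\tD{\le0}(X)$ and $N\in\tD{\ge0}(X)$ be holonomic
complexes. If $H^j(M)\ne0$ and $H^i(N)\ne0$, then $j\le i+1$.
\end{prop}

\begin{proof}
Take $j$ maximal and $i$ minimal. Choose an affine open subset $U$ meeting
the supports of $H^j(M)$ and $H^i(N)$, with an \'etale morphism
$\varphi\colon U\to\Aff^n$. For $X=\Aff^n$ take $\varphi={\rm id}$. We work
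on $U$, and set $S=H^j(M)$, $S'=H^i(N)$. Apply Lemma \ref{lem:join} to
$T=\varphi_*S$ and $T'=\varphi_*S'$.

By (iv), $G=\varphi^*L[-j]$ is a family. Let $J$ be the kernel of
$\varphi^*L\to H^j(\ttau{\ge2}G)$. The diagonal is open and closed in
$U\times_{\Aff^n}U$, so $S$ is a direct summand of $\varphi^*T$. By (i)
there is thus a morphism $M\to S[-j]\to G_0$ that is injective on $H^j$.
Lemma \ref{lem:fam} shows that $J\ne0$.

We claim that $J\supset\varphi^*L'$ for a non-zero $A_{n+1}$-submodule $L'$
of $L$. Regard $J\subset\varphi^*L$ as $\RD$-modules on $U\times\Aff^1$. By
(iii) they are integrable connections on $U\times C$. The local system of
$L$ on $\Aff^n\times C$ is pulled back from $C$. Since $U$ is connected,
the local subsystem given by $J$ is also pulled back from $C$. Hence the
two pull-backs of $J$ to $(U\times_{\Aff^n}U)\times C$ coincide, and
$J|_{U\times C}$ descends to a submodule of $L|_{\varphi(U)\times C}$. Let
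$L'$ be its inverse image in $L$. By \eqref{eq:inj}, neither $J$ nor
$\varphi^*L/J$ has $\C[s]$-torsion. So $L'\ne0$ and $\varphi^*L'\subset J$.

By (ii), and by \eqref{eq:inj} for $L/L'$, the image of $L'$ in
$L/(s-1)L$ is non-zero. So some $A_n$-linear map $L\to T'$ is non-zero on
$L'$. Its adjoint $\varphi^*L\to S'$ is non-zero on $\varphi^*L'$, hence on
$J$. Therefore the composition
\[
G\to S'[-j]\to N[i-j]
\]
does not factor through $\ttau{\ge2}G$. As $N[i-j]\in\tD{\ge j-i}$, we get
$j-i\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Suppose that $\fu$ extends. By Proposition \ref{prop:hol} there is $k$ such
that ${}^\fu\DC^{\ge0}_\hol\subset\DC^{\ge k}$ and
${}^\fu\DC^{\le0}_\hol\subset\DC^{\le k+1}$ on $X$. This is equivalent to
\eqref{eq:tilt}. In the local case these inclusions pass to each open
subset $U$: an object of either half on $U$ extends to a holonomic complex
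on $X$, which can then be truncated.

Conversely, assume \eqref{eq:tilt} with $k=0$. Then $\fu$ is the tilt of
the standard $t$-structure at a torsion class of holonomic modules
(\cite{HRS}). This class is closed under quotients and extensions in the
Noetherian category of coherent modules, so it is a torsion class there as
well. The corresponding tilt extends $\fu$. It is local if $\fu$ is,
because the largest holonomic submodule commutes with restriction by (b).
\end{proof}

The heart of Kashiwara's $t$-structure contains $\RO_X$ and
$P_{\{x\}}[-n]$ for each closed point $x$. So Proposition \ref{prop:hol}
excludes any local extension of it for $n\ge2$, even from the regular
holonomic complexes alone.

\begin{remark}
Two questions remain open. We do not know whether every non-trivial local
$t$-structure is a single tilt of some ${}^q\DC$, that is, whether the two
margins in Theorem \ref{th:A} (iii) are ever needed at the same time. For
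$t$-structures that are not local, we have proved only Corollary
\ref{cor:affine} and the case $X=\Aff^n$ of Theorem \ref{th:B}.
\end{remark}

\section{Proof of Lemma \ref{lem:join}}\label{sec:proof}

Let $z_1,\dots,z_{2n}$ be the generators
$x_1,\dots,x_n,\partial_1,\dots,\partial_n$ of $A_n$. The group
${\rm Sp}_{2n}$ acts on $A_n$ by linear substitutions. Let $K$ be a field
containing $\C$. For the Bernstein filtration, the characteristic variety
of a holonomic $A_n\otimes K$-module is a cone of dimension $n$ in
$\Aff^{2n}_K$. Since ${\rm Sp}_{2n}$ acts transitively on
$\mathbb P^{2n-1}$, a general translate of this cone meets $\{x=0\}$ only
at the origin. Hence:
\begin{equation}\label{eq:generic}
\parbox{330pt}{a holonomic module becomes finitely generated over $K[x]$
after a twist by a general element of ${\rm Sp}_{2n}(K)$.}
\end{equation}

Twist $T$ and $T'$ by one general element of ${\rm Sp}_{2n}(\C)$, so that
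both become integrable connections on $\Aff^n$. Set
\[
L=\alpha^*T\otimes_\RO\beta^*T',\qquad
\alpha(x,s)=(1-s)x,\quad\beta(x,s)=sx .
\]
This is an integrable connection on $\Aff^{n+1}$, and it satisfies (i). It
satisfies (ii) because its submodules are again integrable connections.
Undoing the twist, we obtain a module $L$ that satisfies (i) and (ii) for
the original $T$ and $T'$. It is finitely generated over $A_n[s]$, and
$L\otimes_{\C[s]}\C(s)$ is holonomic over $A_n\otimes\C(s)$.

These four properties persist if we twist $L$ by an automorphism
\[
\exp\bigl({\rm ad}(\psi\,\ell^2)\bigr)\quad\text{or}\quad
\exp\bigl({\rm ad}(\psi\,\ell)\bigr)
\]
of $A_{n+1}$, where $\psi\in s(s-1)\C[s]$ and $\ell$ is a linear
combination of the $z_i$. Indeed, such an automorphism fixes $s$, preserves
$A_n[s]$, and induces the identity on $A_n$ at $s=0$ and at $s=1$.

The automorphisms of the first kind act on the $z_i$ by transvections, and
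they generate a Zariski dense subgroup of ${\rm Sp}_{2n}(\C(s))$. By
\eqref{eq:generic} we may therefore assume that $L\otimes_{\C[s]}\C(s)$ is
finitely generated over $\C(s)[x]$. Since $L$ is finitely generated over
$A_n[s]$, clearing denominators gives (iii).

The automorphisms of the second kind translate the $z_i$, and they preserve
(iii). We use them as in Nagata's proof of Noether normalization. Choose
finitely many generators of $L$ over $A_n[s]$. By holonomicity, each is
killed by a non-zero element $Q\in A_n[s]$. Write these elements as linear
combinations of ordered monomials $z^\nu s^k$, and let $d\ge2$ exceed all
the exponents that occur. Substitute
\[
z_i\mapsto z_i+s^{d^i-1}(s-1)\qquad(1\le i\le 2n).
\]
The monomial $z^\nu s^k$ becomes monic in $s$ of degree
$k+\sum_i\nu_id^i$, and these degrees are distinct. So each $Q$ becomes a
polynomial in $s$ over $A_n$ whose leading coefficient is a non-zero
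scalar. The twisted module is then finitely generated over $A_n$, which is
(iv). \qed

\begin{thebibliography}{CLMP}

\bibitem[AP]{AP} D.~Abramovich and A.~Polishchuk,
\emph{Sheaves of $t$-structures and valuative criteria for stable
complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[AJS]{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and
M.~Saor\'{\i}n, \emph{Compactly generated $t$-structures on the derived
category of a Noetherian ring}, J. Algebra \textbf{324} (2010), 313--346.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Be]{Be} J.~Bernstein, \emph{The analytic continuation of
generalized functions with respect to a parameter}, Funct. Anal. Appl.
\textbf{6} (1972), 273--285.

\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{Perverse coherent sheaves (after
Deligne)}, arXiv:math/0005152.

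\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{Analytic $\RD$-modules and
applications}, Kluwer, 1993.

\bibitem[CLMP]{CLMP} A.~Clark, P.~Lank, K.~Manali Rahul and C.~J.~Parker,
\emph{Classification and nonexistence for $t$-structures on derived
categories of schemes}, arXiv:2404.08578.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in
abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc.
\textbf{120} (1996), no.~575.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory},
Birkh\"auser, 2008.

\bibitem[K]{K} M.~Kashiwara, \emph{$t$-structures on the derived categories
of holonomic $\RD$-modules and coherent $\RO$-modules}, Mosc. Math. J.
\textbf{4} (2004), 847--868; arXiv:math/0302086.

\bibitem[K1]{K1} M.~Kashiwara, \emph{$D$-modules and microlocal calculus},
Amer. Math. Soc., 2003.

\bibitem[St]{St} D.~Stanley, \emph{Invariants of $t$-structures and
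classification of nullity classes}, Adv. Math. \textbf{224} (2010),
2662--2689.

\bibitem[Ta]{Ta} R.~Takahashi, \emph{Faltings' annihilator theorem and
$t$-structures of derived categories}, Math. Z. \textbf{304} (2023).

\bibitem[YZ]{YZ} A.~Yekutieli and J.~J.~Zhang, \emph{Dualizing complexes
and perverse modules over differential algebras}, Compos. Math.
\textbf{141} (2005), 620--654.

\end{thebibliography}

\end{document}
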